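\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\Mup}{\mathcal M^{\uparrow}}
\newcommand{\Mdown}{\mathcal M^{\downarrow}}
\newcommand{\OH}{\mathcal O_H}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\begin{center}
{\Large\bf The largest overlap compatible with local information}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The reduced density matrices of two quantum states limit how large their
inner product can be. Uhlmann's theorem gives the exact limit when one
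subsystem is inspected, and Albrecht gave a bound when two are. I prove a
family of bounds for any number of disjoint subsystems which contains both
results and can improve on both by an arbitrarily large factor. The best
member of the family gives the exact exponential rate of the largest overlap
when each subsystem holds many copies of its states. It follows that every
bound which is multiplicative under tensor products is implied by one fixed
member. I also find the exact rate for two subsystems which make up the whole
world, and with it the rate of Albrecht's hidden information. The local
measures which emerge are the $\alpha$-$z$ R\'enyi divergences, over their
whole data-processing range with $0<\alpha<1$.
\end{abstract}

\section{Introduction}

Unitary evolution preserves inner products. Arguments about black hole
evaporation therefore lead one to ask where the inner product of two states
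is recorded: inside the hole, in the radiation, or in neither. Albrecht
\cite{albrecht} turned this into a problem about density matrices. Two states
$\ket\psi$ and $\ket\phi$ of a world $a\otimes b$ have reduced states
$\rho_a,\rho_b$ and $\sigma_a,\sigma_b$, and the subsystems hold ``overlap
information'' to the extent that these constrain $|\ip\psi\phi|$. His main
inequality is
\begin{equation}
|\ip\psi\phi|\le\sqrt{\M_a\M_b},\qquad
\M_a\equiv\tr\sqrt{\rho_a}\sqrt{\sigma_a},\quad
\M_b\equiv\tr\sqrt{\rho_b}\sqrt{\sigma_b}.
\label{albrecht}
\end{equation}
He also defined the largest overlap $\Mup$ which the four matrices allow, but
had no formula for it.

When only one subsystem is inspected the problem is solved by Uhlmann's
theorem \cite{uhlmann}: the largest overlap between purifications of $\rho$
and $\sigma$ is the fidelity
\begin{equation}
F(\rho,\sigma)\equiv\|\sqrt\rho\sqrt\sigma\|_1 .
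\label{uhlmann}
\end{equation}
Mazzola, Sutter and Renner \cite{msr} have extended this theorem, in the limit
of many copies, to sandwiched R\'enyi divergences. Their extension also
concerns one subsystem and a larger system containing it. I know of no earlier
formula for several separately inspected subsystems. The difficulty is that
the subsystems may hold the same information, different information, or
anything between, so their fidelities cannot simply be multiplied.

Here I answer the question ``how much overlap information do $n$ subsystems
hold between them?''. The upper bounds hold for all finite dimensional states,
and they are exact in the limit of many copies. The results are kinematical,
and I draw no conclusions about black holes from them.

Section 2 sets up the problem and introduces the expansion on which the proofs
rest. Section 3 gives an example in which Eqs \ref{albrecht} and \ref{uhlmann}
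are both far from the truth. Section 4 contains the main result, and Section 5
treats $\Mup$ and the hidden information. Section 6 relates the results to
work on R\'enyi divergences and explains why many copies are needed. Section 7
concludes. The proofs are in Appendix A, and Appendix B collects the main
formulas.

\section{Preliminaries}

\subsection{What do the subsystems determine?}

Let $\ket\psi$ and $\ket\phi$ be unit vectors in
\[
w=a_1\otimes\cdots\otimes a_n\otimes e ,
\]
where the $a_i$ are inspected and $e$ is not. All spaces are finite
dimensional. The \emph{local data} are the reduced states
$R=(\rho_i,\sigma_i)_{i=1}^n$ of $\ket\psi$ and $\ket\phi$ on the $a_i$. Define
\begin{equation}
\U(R)\equiv\max\big\{|\ip\psi\phi| : \ket\psi,\ket\phi
\text{ have local data }R\big\},
\end{equation}
with $e$ arbitrary. By Uhlmann's theorem this is also the largest fidelity
between two mixed states of $a_1\otimes\cdots\otimes a_n$ with the given
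marginals, so the maximum exists. Every smaller overlap is obtained by adding
a qubit to $e$. The data therefore confine $|\ip\psi\phi|$ to exactly the
interval $[0,\U]$, and in Albrecht's convention they hold an amount $1-\U$ of
overlap information.

In Albrecht's own setting $n=2$ and $e$ is known to be absent. I call this the
\emph{closed} world. The largest and smallest values of $|\ip\psi\phi|$ are
then his $\Mup(R)$ and $\Mdown(R)$, and the hidden information is
$\OH\equiv\Mup-\Mdown$. Clearly $\Mup\le\U$.

\subsection{Copies and conventions}

The data $R\otimes R'$ consist of the pairs
$(\rho_i\otimes\rho_i',\sigma_i\otimes\sigma_i')$. Thus $R^{\otimes k}$ says
that each subsystem sees $k$ independent copies. The global states need not be
tensor powers.

The singular values of an operator $A$ are $\mu_1(A)\ge\mu_2(A)\ge\cdots$. For
$0<\theta\le1$ the Schatten norm is
$\|A\|_{1/\theta}=(\sum_m\mu_m^{1/\theta})^\theta$, and $\theta=0$ gives the
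operator norm. Every function of a density matrix is taken on its support and
set to zero on its kernel. In particular $\rho^0$ is the projector onto the
support.

\subsection{The link expansion}
\label{links}

Albrecht pictured the inner product as a chain with one link for each pair of
Schmidt vectors. With more than two factors there is no Schmidt expansion, so
I use links which are defined within a single subsystem.

Write $\rho=\sum_p pP_p$ and $\sigma=\sum_q qQ_q$, where $p$ and $q$ run over
the distinct non-zero eigenvalues. The singular values of $P_pQ_q$ are the
cosines of Jordan's principal angles between two eigenspaces \cite{jordan}. A
\emph{link} of $(\rho,\sigma)$ is a list $\ell=(p,q,j,c)$ in which $j$ is a
positive integer and
\begin{equation}
0<c\le\mu_j(P_pQ_q).
\end{equation}
It says that $j$ eigenvectors of $\rho$ can be paired with $j$ eigenvectors of
$\sigma$, each pair having inner product at least $c$. The two sets of vectors
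carry the probabilities
\begin{equation}
u\equiv pj,\qquad v\equiv qj .
\end{equation}
The numbers $u,v,c$ all lie in $(0,1]$.

Call a link \emph{basic} if $j\in\{1,2,4,\dots\}$ and $c=\mu_j(P_pQ_q)$. For a
basic link let $Z_\ell$ be the sum of the terms numbered $j$ to $2j-1$ in a
fixed singular value decomposition of $P_pQ_q$. Then
\begin{equation}
\rho^0\sigma^0=\sum_{\ell\ \rm basic}Z_\ell,\qquad
Z_\ell=P_pZ_\ell Q_q,\qquad
\operatorname{rank}Z_\ell\le j,\qquad \|Z_\ell\|_\infty=c .
\label{expansion}
\end{equation}
In dimension $d$ the matrix $\rho^{\otimes k}$ has at most $(k+1)^d$ distinct
eigenvalues. The number of basic links of
$(\rho^{\otimes k},\sigma^{\otimes k})$ is therefore at most
\begin{equation}
(k+1)^{2d}(1+k\log_2d),
\label{count}
\end{equation}
which is too small to affect an exponential rate. This way of counting
eigenvalues is borrowed from the pinching method \cite{hayashi}.

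\section{Flat spectra}

\subsection{Defining the states}

Choose orthonormal families $\ket{X_m}$ and $\ket{Y_m}$ in $a$, for
$m=1,\dots,r$, with $\ip{X_m}{Y_{m'}}=c_m\delta_{mm'}$. In dimension $2r$ any
values $c_m\in[0,1]$ are possible. Choose primed families in $b$ in the same
way, and put
\begin{equation}
\ket\psi=\frac1{\sqrt r}\sum_m\ket{X_m}\ket{X'_m},\qquad
\ket\phi=\frac1{\sqrt r}\sum_m\ket{Y_m}\ket{Y'_m}.
\end{equation}
All four reduced states are multiples of projectors. With
$\langle\,\cdot\,\rangle$ denoting the average over $m$,
\begin{equation}
\ip\psi\phi=\langle cc'\rangle,\qquad
F(\rho_a,\sigma_a)=\langle c\rangle,\qquad \M_a=\langle c^2\rangle .
\end{equation}
Albrecht conjectured that, given only $\rho_a$ and $\sigma_a$, every overlap up
to $\sqrt{\M_a}$ can occur. Uhlmann's theorem already rules this out, since
$\langle c\rangle<\langle c^2\rangle^{1/2}$ unless the $c_m$ are all equal.

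\subsection{The $c'=c^2$ case}
\label{flat}

Take $c'_m=c_m^2$, with $c_1=1$ and $c_m=r^{-1/3}$ for $m>1$. The overlap is
$\langle c^3\rangle<2/r$. The known bounds are
\begin{equation}
\sqrt{\M_a\M_b}=\sqrt{\langle c^2\rangle\langle c^4\rangle}\ge r^{-5/6},
\qquad
F(\rho_a,\sigma_a)\ge F(\rho_b,\sigma_b)=\langle c^2\rangle\ge r^{-2/3}.
\end{equation}
Both exceed the overlap by a factor which grows without limit. The bound of
Section 4 will give exactly $\langle c^3\rangle$.

\subsection{Generalizing}

For these states the known bounds are the cases $\theta=0,\frac12,1$ of
H\"older's inequality
$\langle cc'\rangle\le\langle c^{1/\theta}\rangle^\theta
\langle c'^{\,1/(1-\theta)}\rangle^{1-\theta}$, whereas the example needs
$\theta=\frac13$. For general spectra $\rho$ and $\sigma$ need separate
exponents. For $s,t\in[0,1]$ define
\begin{equation}
\M_{s,t}(\rho,\sigma)\equiv\big\|\rho^{s/2}\sigma^{t/2}\big\|_{2/(s+t)} .
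\label{mst}
\end{equation}
For the flat states this is $\langle c^{1/\theta}\rangle^\theta$ with
$\theta=(s+t)/2$. In general $\M_{1,1}=F$ and
$\M_{1/2,1/2}=(\tr\sqrt\rho\sqrt\sigma)^{1/2}$.

The quantity $\M_{s,t}$ is multiplicative under tensor products. It vanishes
identically if $\rho$ and $\sigma$ have orthogonal supports. Otherwise
$\ln\M_{s,t}$ is finite, continuous and convex in $(s,t)$, and non-increasing
in each variable (Appendix \ref{applinks}).

One more example will be useful. For $x,y\in(0,1]$, a \emph{flag} is the pair
\begin{equation}
\rho=\diag(x,1-x,0),\quad\sigma=\diag(y,0,1-y),
\qquad\text{for which}\quad\M_{s,t}=x^{s/2}y^{t/2}.
\label{flag}
\end{equation}
It has the link $(x,y,1,1)$.

\section{Quantifying the information in $n$ subsystems}

\subsection{The bound and its rate}

Let $\mathbf s=(s_1,\dots,s_n)$ and $\mathbf t=(t_1,\dots,t_n)$ be probability
vectors, and define
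\begin{equation}
\K(R)\equiv\min_{\mathbf s,\mathbf t}\ \prod_{i=1}^n
\M_{s_i,t_i}(\rho_i,\sigma_i).
\label{kdef}
\end{equation}
After taking logarithms this is a convex minimization in $2n-2$ variables. It
involves no operator on the joint space.

\begin{theorem}
\label{main}
Any two states with local data $R$ satisfy
\begin{equation}
|\ip\psi\phi|\le\prod_{i=1}^n
\big\|\rho_i^{s_i/2}\sigma_i^{t_i/2}\big\|_{2/(s_i+t_i)}
\label{bound}
\end{equation}
for all probability vectors $\mathbf s$ and $\mathbf t$. Conversely, for every
$R$ there is a constant $C$ such that for all $k\ge2$
\begin{equation}
\K(R)^k\exp\big(-C\sqrt{k\ln k}\,\big)\le\U(R^{\otimes k})\le\K(R)^k .
\label{rate}
\end{equation}
In particular $\lim_{k\to\infty}\U(R^{\otimes k})^{1/k}=\K(R)$.
\end{theorem}

No assumption is made about ranks, degeneracies or commutation. The states
which give the lower bound reproduce the data $R^{\otimes k}$ exactly.

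Putting $s_i=t_i=1$ for one subsystem recovers Uhlmann's bound, since the other
factors are at most one. Putting all exponents equal to $\frac12$ for $n=2$
gives Eq \ref{albrecht}. In Section \ref{flat} the choice
$\mathbf s=\mathbf t=(\frac13,\frac23)$ gives $\langle c^3\rangle$, so there
Eq \ref{bound} is an equality for a single copy.

The exponents have a simple origin. Choose one link in each subsystem. The
cosines $c_i$ multiply, because the norm of a tensor product is the product of
the norms. The probabilities $u_i$ need not multiply, because the $n$ events
can be correlated so that they occur together with probability $\min_iu_i$.
The links thus contribute
\begin{equation}
W\equiv\sqrt{\min_iu_i}\ \sqrt{\min_iv_i}\ \prod_ic_i
\label{wdef}
\end{equation}
to the overlap. A minimum is the smallest of the weighted geometric means, and
$\mathbf s$ and $\mathbf t$ are the weights.

\subsection{Are there better measures?}

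Albrecht noticed that the logarithm of Eq \ref{albrecht} is a sum of local
terms, and he left open how one should choose among measures of overlap
information. The logarithm of Eq \ref{bound} is also such a sum. The next
result shows that nothing better is available if the measures are to add for
independent systems.

\begin{theorem}
\label{complete}
Fix $n$. Let $\B$ be a real function of local data, defined in all finite
dimensions, such that
\[
\U(R)\le\B(R),\qquad\B(R\otimes R')\le\B(R)\B(R').
\]
Then there is one pair of probability vectors $\mathbf s,\mathbf t$,
independent of $R$, such that
\[
\B(R)\ge\prod_i\M_{s_i,t_i}(\rho_i,\sigma_i)\quad\text{for all }R .
\]
No member of the family in Eq \ref{bound} is everywhere at most another.
\end{theorem}

The family is thus the complete list of optimal multiplicative bounds. The
function $\B$ is not assumed to be continuous or to factorize over the
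subsystems. The statement is in the spirit of the classification of additive
classical divergences in \cite{mpst}.

\subsection{Sharing information among subsystems}

Suppose that all $n$ subsystems hold the same pair $(\rho,\sigma)$. By
convexity and symmetry the minimum in Eq \ref{kdef} is at $s_i=t_i=1/n$, so
\begin{equation}
\K=\tr\big|\rho^{1/(2n)}\sigma^{1/(2n)}\big|^{\,n}.
\label{share}
\end{equation}
For $n=1$ this is the fidelity. For $n=2$ it is $\tr\sqrt\rho\sqrt\sigma$, so
Albrecht's $\M_a$ is the exact rate for information which is held twice. For
invertible states the Lie product formula gives the limit
$\tr\exp[\frac12(\ln\rho+\ln\sigma)]$ as $n\to\infty$.

If $\rho$ and $\sigma$ commute, Eq \ref{share} does not depend on $n$. Barnum
et al.\ \cite{broadcast} used the fidelity to prove that non-commuting states
cannot be broadcast. Equation \ref{share} is a quantitative counterpart. It
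gives the exact rate at which two global states must become orthogonal if $n$
parties are each to hold many copies of the pair.

\section{Quantifying the information hidden from $a$ and $b$}

\subsection{Eigenvalue matching}

Now take the closed world $a\otimes b$. The non-zero spectra of $\rho_a$ and
$\rho_b$ agree, including multiplicities, and so do those of $\sigma_a$ and
$\sigma_b$. As Albrecht stressed, the Schmidt expansion pairs only eigenvectors
with equal eigenvalues. This gives information which $\K$ does not use.

Let $\Gamma_\rho$ be the multiplicative group generated by the non-zero
eigenvalues of $\rho_a$, and define $\Gamma_\sigma$ likewise. A \emph{weight} on
such a group is a positive function with $f(pp')=f(p)f(p')$. Every real power
is a weight. If the distinct eigenvalues obey no multiplicative relation, a
weight may take arbitrary positive values on them. Define
\begin{equation}
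\begin{split}
\Ll(R)\equiv\inf_{f,g,\theta}\
&\big\|\rho_a^{1/4}f(\rho_a)\,g(\sigma_a)\,\sigma_a^{1/4}\big\|_{1/\theta}\\
&\times\big\|\rho_b^{1/4}f(\rho_b)^{-1}g(\sigma_b)^{-1}\sigma_b^{1/4}
\big\|_{1/(1-\theta)},
\end{split}
\label{ldef}
\end{equation}
where $f$ and $g$ are weights on $\Gamma_\rho$ and $\Gamma_\sigma$, and
$0\le\theta\le1$. The groups are finitely generated, so the infimum is over
finitely many real parameters.

The choice $f=g=1$, $\theta=\frac12$ gives $\sqrt{\M_a\M_b}$. The choices
$f(p)=p^{s/2-1/4}$, $g(q)=q^{t/2-1/4}$, $\theta=(s+t)/2$ give the products in
Eq \ref{kdef}, so $\Ll\le\K$.

\subsection{The rate of $\Mup$ and $\OH$}

\begin{theorem}
\label{closed}
For all local data of a closed world,
\begin{equation}
\sup_{k\ge1}\Mup(R^{\otimes k})^{1/k}
=\limsup_{k\to\infty}\Mup(R^{\otimes k})^{1/k}=\Ll(R).
\end{equation}
Either $\OH(R^{\otimes k})=0$ for every $k$, or
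$\limsup_{k\to\infty}\OH(R^{\otimes k})^{1/k}=\Ll(R)$.
\end{theorem}

\subsection{Comparing the bounds}

Writing $F_a$ and $F_b$ for the two local fidelities, one now has
\begin{equation}
|\ip\psi\phi|\le\Mup\le\Ll\le\K\le
\min\big\{F_a,\,F_b,\,\sqrt{\M_a\M_b}\big\}.
\label{chain}
\end{equation}
Table \ref{tab} shows that each of the last three inequalities can be strict.
Column a) is the example of Section \ref{flat}. In the other columns the basis
states are labelled $0,1,2$ and
$\rho_a=\sigma_a=\rho_b=\diag(p,1-p,0)$ with $0<p<\frac12$.

In column b), $\sigma_b=\diag(1-p,p,0)$. For $k$ copies, eigenvalue matching
forces the numbers of ones in $a$ and $b$ to be equal in $\ket\psi$ and to add
up to $k$ in $\ket\phi$. So $\Mup$ vanishes for odd $k$, and equals
$\binom k{k/2}[p(1-p)]^{k/2}$ for even $k$. This is why Theorem \ref{closed}
has an upper limit in place of a limit. Albrecht's chain length $\bar\M$, which
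bounds $\Mup$ for non-degenerate spectra, also vanishes here for one copy, so
it does not control the rate.

In column c), $\sigma_b=\diag(0,p,1-p)$. Only the string $1\cdots1$ in $b$
occurs in both states. It is paired with $1\cdots1$ in $\ket\psi$ and with
$0\cdots0$ in $\ket\phi$, so $\Mup=0$ for every $k$. In both columns $\K=F_b$,
since $\M_{s,t}(\rho_a,\rho_a)=1$ and $\M_{s,t}(\rho_b,\sigma_b)$ is smallest at
$s=t=1$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r||c|c|c}
 & a) & b) & c)\\ \hline\hline
$\sqrt{\M_a\M_b}$ & $\sqrt{\langle c^2\rangle\langle c^4\rangle}$
 & $\sqrt{2\delta}$ & $\sqrt\delta$\\ \hline
$\min\{F_a,F_b\}$ & $\langle c^2\rangle$ & $2\delta$ & $\delta$\\ \hline\hline
$\K$ & $\langle c^3\rangle$ & $2\delta$ & $\delta$\\ \hline
$\Ll$ & $\langle c^3\rangle$ & $2\delta$ & $0$\\ \hline
$\Mup$ (one copy) & $\langle c^3\rangle$ & $0$ & $0$\\ \hline
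\end{tabular}
\caption{The bounds for three sets of local data, with $\delta=\sqrt{p(1-p)}$.}
\label{tab}
\end{table}

\section{Further discussion}

\subsection{Relation to the R\'enyi divergences}

The local quantities in Eq \ref{mst} are known. For $s,t>0$ put
$\alpha=s/(s+t)$ and $z=1/(s+t)$. Then $-2\ln\M_{s,t}=t\,D_{\alpha,z}$, where
\begin{equation}
D_{\alpha,z}(\rho\|\sigma)=\frac1{\alpha-1}\ln\tr
\Big(\sigma^{\frac{1-\alpha}{2z}}\rho^{\frac\alpha z}
\sigma^{\frac{1-\alpha}{2z}}\Big)^z
\end{equation}
is the $\alpha$-$z$ R\'enyi divergence \cite{jopp,ad}. The square $0<s,t\le1$
becomes the region $0<\alpha<1$, $z\ge\max\{\alpha,1-\alpha\}$. For these
$\alpha$ that is precisely where $D_{\alpha,z}$ cannot increase under quantum
channels \cite{hiai,ad,zhang}.

Operational meanings for general $(\alpha,z)$ are scarce (see the review
\cite{review}). The closest work is by Verhagen, Tomamichel and Haapasalo
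\cite{vth}. They showed that the same region governs large-sample conversion
between pairs of flat states, and more generally pairs which are direct sums
of weighted pure pairs. They too use principal angles. Rubboli \cite{rubboli}
identified the line $z=\alpha-1$, $\alpha>2$, with the cost of preparing a pair
of states from classical ones.

Theorem \ref{main} gives the whole region with $\alpha<1$ a meaning for
arbitrary pairs. Let $R_{x,y}$ consist of $(\rho,\sigma)$ and the flag of Eq
\ref{flag}. I show in Appendix \ref{appmixed} that
\begin{equation}
\M_{s,t}(\rho,\sigma)=\sup_{0<x,y\le1}
\frac{\K(R_{x,y})}{x^{(1-s)/2}\,y^{(1-t)/2}} ,
\label{legendre}
\end{equation}
so each of these divergences can be recovered from exact overlap rates.

The global overlap can itself be replaced by any of them. For $S,T\in[0,1]$ let
$\K_{S,T}(R)$ be the minimum in Eq \ref{kdef} taken over $s_i,t_i\ge0$ with
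$\sum_is_i=S$ and $\sum_it_i=T$.

\begin{theorem}
\label{mixed}
Any density matrices $\rho,\sigma$ on $a_1\otimes\cdots\otimes a_n$ with local
data $R$ satisfy $\M_{S,T}(\rho,\sigma)\le\K_{S,T}(R)$. For every $k\ge2$ there
are density matrices with local data $R^{\otimes k}$ for which
$\M_{S,T}\ge\K_{S,T}(R)^k\exp(-C\sqrt{k\ln k})$, where $C$ depends only on $R$.
\end{theorem}

For example, equal exponents give
\begin{equation}
D_{\alpha,z}(\rho\|\sigma)\ge\frac1n\sum_{i=1}^n
D_{\alpha,nz}(\rho_i\|\sigma_i)
\end{equation}
throughout the region above. This is asymptotically attained when the $n$ pairs
are the same. Data processing alone gives only the weaker inequality with $z$
in place of $nz$.

\subsection{Single copies}

For one copy $\U$ can be smaller than $\K$, even for commuting states. Take
$\rho_1=\diag(\frac9{10},\frac1{10})$ and $\sigma_1=\diag(\frac12,\frac12)$,
and let the second subsystem be a flag with $x=\frac35$, $y=1$. The inequality
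of arithmetic and geometric means gives
\[
\M_{s,t}(\rho_1,\sigma_1)\ge\M_{s,1}(\rho_1,\sigma_1)
=\Big[\tfrac12\big(\tfrac95\big)^{\frac s{1+s}}
+\tfrac12\big(\tfrac15\big)^{\frac s{1+s}}\Big]^{\frac{1+s}2}
\ge\big(\tfrac35\big)^{s/2},
\]
with equality at $s=0$, $t=1$. Hence $\K=\sqrt{3/5}$. In $\ket\phi$ the flag is
in its first basis state, and the corresponding part of $\ket\psi$ has norm
$\sqrt{3/5}$. An overlap equal to $\K$ would make that part parallel to
$\ket\phi$. This would imply $\frac35\sigma_1\le\rho_1$, which is false.

\section{Conclusions}

I have found the exact many-copy rate of the largest overlap allowed by the
reduced states of any number of disjoint subsystems. Each of the two states
has one unit of exponent to divide among the subsystems. Every division gives
a valid bound, the best division gives the rate, and there are no other
optimal multiplicative bounds. Uhlmann's bound gives both units to one
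subsystem, and Albrecht's divides them equally between two.

For a closed world of two subsystems, eigenvalue matching lowers the rate from
$\K$ to $\Ll$. For a closed world of three or more, Eq \ref{bound} still holds,
but I have not found the exact rate. That case includes the problem of deciding
which local spectra belong to a pure state.

\appendix

\section{Proofs}

I use the minimax theorem \cite{sion} in the following form. Let $\pi$ range
over the probability distributions on a finite set, and let $\xi$ range over a
convex subset of a real Euclidean space. If $h(\pi,\xi)$ is continuous, affine
in $\pi$ and convex in $\xi$, then
$\max_\pi\inf_\xi h=\inf_\xi\max_\pi h$. Averages over $\pi$ are written $\E$.

\subsection{Links and norms}
\label{applinks}

\begin{lemma}
\label{linklemma}
(i) If $(p,q,j,c)$ and $(p',q',j',c')$ are links of $(\rho,\sigma)$ and
$(\rho',\sigma')$, then $(pp',qq',jj',cc')$ is a link of
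$(\rho\otimes\rho',\sigma\otimes\sigma')$.

(ii) For any positive functions $f,g$ and any $\theta\in[0,1]$,
\begin{equation}
\max_{\ell}f(p)g(q)j^\theta c\ \le\ \|f(\rho)g(\sigma)\|_{1/\theta}\ \le
\sum_{\ell\ \rm basic}f(p)g(q)j^\theta c .
\label{normlinks}
\end{equation}
\end{lemma}

\begin{proof}
Multiplying an operator by projectors cannot increase any singular value.

(i) Let $\tilde P$ and $\tilde Q$ be the spectral projectors of the two tensor
products for the eigenvalues $pp'$ and $qq'$. Then
\[
(P_p\otimes P'_{p'})\,\tilde P\tilde Q\,(Q_q\otimes Q'_{q'})
=P_pQ_q\otimes P'_{p'}Q'_{q'},
\]
and the right side has at least $jj'$ singular values which are $\ge cc'$.

(ii) The operator $P_pf(\rho)g(\sigma)Q_q=f(p)g(q)P_pQ_q$ has at least $j$
singular values which are $\ge f(p)g(q)c$. This gives the first inequality. By
Eq \ref{expansion}, $f(\rho)g(\sigma)=\sum f(p)g(q)Z_\ell$ and
$\|Z_\ell\|_{1/\theta}\le j^\theta c$. The triangle inequality gives the second.
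\end{proof}

Taking $f(p)=p^{s/2}$, $g(q)=q^{t/2}$ and $\theta=(s+t)/2$ gives
\begin{equation}
\max_\ell u^{s/2}v^{t/2}c\ \le\ \M_{s,t}(\rho,\sigma)\ \le
\sum_{\ell\ \rm basic}u^{s/2}v^{t/2}c .
\label{mlinks}
\end{equation}
Links exist unless the supports are orthogonal. When they exist, applying Eq
\ref{mlinks} to $k$ copies and using Eq \ref{count} gives
\begin{equation}
\ln\M_{s,t}(\rho,\sigma)=\lim_{k\to\infty}\frac1k\max_\ell
\Big(\frac s2\ln u+\frac t2\ln v+\ln c\Big)
\label{limit}
\end{equation}
uniformly on $[0,1]^2$, where $\ell$ runs over the basic links of $k$ copies.
Each maximum is finite, continuous, convex and non-increasing in $s$ and $t$,
so the limit is too.

\subsection{The upper bound}

Since $\rho_i^0\ket\psi=\ket\psi$ and $\sigma_i^0\ket\phi=\ket\phi$, Eq
\ref{expansion} gives
\begin{equation}
\ip\psi\phi=\sum_{\ell_1,\dots,\ell_n\ \rm basic}
\langle\psi|Z_{\ell_1}\otimes\cdots\otimes Z_{\ell_n}\otimes I_e|\phi\rangle .
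\label{sum}
\end{equation}
Fix one term. Let $E_i$ and $G_i$ project onto the ranges of $Z_{\ell_i}$ and
$Z_{\ell_i}^\dagger$. The projector $E_i$ has rank at most $j_i$ and lies
within the eigenspace of $p_i$, so $\tr\rho_iE_i\le u_i$. Hence
\[
\|(E_1\otimes\cdots\otimes E_n)\ket\psi\|^2\le\min_iu_i,
\qquad
\|(G_1\otimes\cdots\otimes G_n)\ket\phi\|^2\le\min_iv_i ,
\]
the second by the same argument. Now $Z_{\ell_i}=E_iZ_{\ell_i}G_i$, and the
tensor product of the $Z_{\ell_i}$ has norm $\prod_ic_i$. By the Schwarz
inequality the modulus of the term is at most the $W$ of Eq \ref{wdef}. By Eq
\ref{mlinks},
\[
W\le\prod_iu_i^{s_i/2}v_i^{t_i/2}c_i\le\prod_i\M_{s_i,t_i}(\rho_i,\sigma_i).
\]
This proves Eq \ref{bound} up to a factor equal to the number of terms in Eq
\ref{sum}. Apply that result to $\ket\psi^{\otimes k}$ and
$\ket\phi^{\otimes k}$. Both sides of Eq \ref{bound} are raised to the power
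$k$, while the number of terms grows polynomially. Taking $k$th roots and
letting $k\to\infty$ proves Eq \ref{bound}. Since
$\K(R^{\otimes k})=\K(R)^k$, the upper bound in Eq \ref{rate} follows.

\subsection{Building states from links}

\begin{lemma}
\label{build}
Given one link of each pair in $R$, there are states with local data $R$ and
$\ip\psi\phi\ge W$.
\end{lemma}

\begin{proof}
The singular value decomposition of $P_{p_i}Q_{q_i}$ supplies orthonormal
vectors $\ket{X_{i,m}}$ in the range of $P_{p_i}$ and orthonormal vectors
$\ket{Y_{i,m}}$ in the range of $Q_{q_i}$, for $m=1,\dots,j_i$, with
$\ip{X_{i,m}}{Y_{i,m}}\ge c_i$. Using an auxiliary space $e_i$, put
\[
\ket{\xi_i}=\frac1{\sqrt{j_i}}\sum_m\ket{X_{i,m}}\ket m_{e_i},\qquad
\ket{\eta_i}=\frac1{\sqrt{j_i}}\sum_m\ket{Y_{i,m}}\ket m_{e_i}.
\]
Then $\ip{\xi_i}{\eta_i}\ge c_i$.

Let $u=\min_iu_i$ and $v=\min_iv_i$. The reduced state $\tau_i$ of
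$\ket{\xi_i}$ on $a_i$ obeys $u_i\tau_i\le p_iP_{p_i}\le\rho_i$. So
$\rho_i=u\tau_i+(1-u)\tau_i'$ for some density matrix $\tau'_i$. Let
$\ket{\xi'}$ purify $\bigotimes_i\tau'_i$ using a space $e'$. Construct
$\ket{\eta'}$ in the same way from $\sigma_i$, $\ket{\eta_i}$ and $v$, using a
space $e''$. Take $e=(\bigotimes_ie_i)\oplus e'\oplus e''$ and
\[
\ket\psi=\sqrt u\,\bigotimes_i\ket{\xi_i}+\sqrt{1-u}\,\ket{\xi'},\qquad
\ket\phi=\sqrt v\,\bigotimes_i\ket{\eta_i}+\sqrt{1-v}\,\ket{\eta'} .
\]
The three parts of $e$ are orthogonal, so no cross terms survive. The reduced
states are $\rho_i$ and $\sigma_i$, and
$\ip\psi\phi=\sqrt{uv}\prod_i\ip{\xi_i}{\eta_i}\ge W$.
\end{proof}

\subsection{The lower bound}

The links which nearly attain Eq \ref{mlinks} depend on the exponents. The next
lemma combines different links on different blocks of copies, to obtain one
choice which works for all exponents.

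\begin{lemma}
\label{mix}
Suppose no pair in $R$ has orthogonal supports. There is a constant $C$ such
that, for all $S,T\in[0,1]$ and $k\ge2$, the pairs in $R^{\otimes k}$ have links
with
\begin{equation}
(\min_iu_i)^{S/2}(\min_iv_i)^{T/2}\prod_ic_i\ \ge\
\K_{S,T}(R)^k\exp\big(-C\sqrt{k\ln k}\,\big).
\label{mixeq}
\end{equation}
\end{lemma}

\begin{proof}
Fix a block length $N$. Let $\Omega$ be the finite set of $n$-tuples of basic
links of $R^{\otimes N}$, one for each subsystem. For all exponents with sums
$S$ and $T$, Eq \ref{mlinks} gives
\[
\max_{\omega\in\Omega}\sum_i
\Big(\frac{s_i}2\ln u_i+\frac{t_i}2\ln v_i+\ln c_i\Big)
\ge N\ln\K_{S,T}-\ln|\Omega| .
\]
By the minimax theorem there is one distribution $\pi$ on $\Omega$ whose
average obeys this bound for all such exponents. Minimizing over them,
\begin{equation}
\frac S2\min_i\E\ln u_i+\frac T2\min_i\E\ln v_i+\E\sum_i\ln c_i
\ge N\ln\K_{S,T}-\ln|\Omega| .
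\label{averages}
\end{equation}
Only $2n+1$ averages appear. By Carath\'eodory's theorem they are reproduced by
a $\pi$ supported on at most $2n+2$ tuples.

Use the tuple $\omega$ on $\lfloor k\pi_\omega/N\rfloor$ blocks. At most
$(2n+2)N$ of the $k$ copies are left over. On each of these use one fixed tuple
of links of $R$, and choose $\gamma\ge0$ so that its $\ln u_i$, $\ln v_i$ and
$\sum_i\ln c_i$ are all at least $-\gamma$. By Lemma \ref{linklemma}(i) the
products are links of $R^{\otimes k}$, with parameters
$\hat u_i,\hat v_i,\hat c_i$ say. All the logarithms are non-positive, so
rounding the numbers of blocks down can only raise their sums. Thus
\[
\ln\hat u_i\ge\frac kN\,\E\ln u_i-(2n+2)N\gamma ,
\]
and likewise for $\ln\hat v_i$ and $\sum_i\ln\hat c_i$. By Eq \ref{averages},
the logarithm of the left side of Eq \ref{mixeq} is at least
\[
k\ln\K_{S,T}-\frac kN\ln|\Omega|-2(2n+2)N\gamma .
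\]
Equation \ref{count} gives $\ln|\Omega|=O(\ln(N+1))$, with a constant depending
only on the dimensions. Take $N=\lceil\sqrt{k\ln k}\,\rceil$.
\end{proof}

If some pair has orthogonal supports then $\K=0$ and the lower bound in Eq
\ref{rate} is trivial. Otherwise it follows from Lemma \ref{mix} with $S=T=1$
and Lemma \ref{build}. This completes the proof of Theorem \ref{main}.

\subsection{Completeness of the family}

To prove Theorem \ref{complete} it is enough to consider data with no
orthogonal pair, since for other data the product vanishes. Then
$\B(R)\ge\U(R)>0$ by Lemma \ref{build}, and
\[
h_R(\mathbf s,\mathbf t)\equiv\sum_i\ln\M_{s_i,t_i}(\rho_i,\sigma_i)-\ln\B(R)
\]
is continuous and convex.

Take such data $R_1,\dots,R_J$ and positive integers $m_1,\dots,m_J$, and let
$R=\bigotimes_lR_l^{\otimes m_l}$. The hypotheses give
$\U(R^{\otimes k})\le\prod_l\B(R_l)^{km_l}$. By Theorem \ref{main},
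$\K(R)\le\prod_l\B(R_l)^{m_l}$, which says that
\[
\min_{\mathbf s,\mathbf t}\sum_lm_l\,h_{R_l}(\mathbf s,\mathbf t)\le0 .
\]
By scaling and continuity the same holds when $(m_l)$ is any probability
vector. The minimax theorem then gives one point $(\mathbf s,\mathbf t)$ at
which every $h_{R_l}\le0$. So any finitely many of the compact sets
$\{h_R\le0\}$ have a common point, and therefore all of them do. This is the
first claim.

Suppose the bound with exponents $(\mathbf s,\mathbf t)$ is everywhere at most
the bound with $(\mathbf s',\mathbf t')$. Evaluate both on $n$ flags in which
all but one of the $2n$ parameters equal one. This gives $s_i\ge s_i'$ and
$t_i\ge t'_i$ for every $i$. The sums are equal, so the exponents are the same.

\subsection{The closed world}

\emph{Upper bound.} This half of Theorem \ref{closed} is H\"older's inequality.
Regard the coefficients of $\ket\psi$ as a matrix $\Psi$, so that
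$\Psi\Psi^\dagger=\rho_a$ and $\Psi^\dagger\Psi=\bar\rho_b$, the complex
conjugate of $\rho_b$. In the polar decomposition $\Psi=\rho_a^{1/2}V$ the
partial isometry $V$ obeys $h(\rho_a)V=Vh(\bar\rho_b)$ for every function $h$.
Hence
\[
\Psi=AVA',\qquad A=\rho_a^{1/4}f(\rho_a),\quad
A'=\bar\rho_b^{\,1/4}f(\bar\rho_b)^{-1}.
\]
In the same way the matrix of $\ket\phi$ is $\Phi=BV'B'$, with $\sigma$ and $g$
in place of $\rho$ and $f$. Then
\[
|\ip\psi\phi|=\big|\tr\big[V^\dagger(AB)V'(B'A')\big]\big|
\le\|AB\|_{1/\theta}\,\|B'A'\|_{1/(1-\theta)} .
\]
Transposition preserves the norms, so the right side is the product in Eq
\ref{ldef}. A weight satisfies $f(\rho^{\otimes k})=f(\rho)^{\otimes k}$. The
same argument for $k$ copies therefore gives
$\Mup(R^{\otimes k})\le\Ll(R)^k$.

\emph{Matched links.} Suppose $(p,q,j,c)$ is a link in $a$ and $(p,q,j',c')$ is
a link in $b$ with the same eigenvalues. I claim that
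\begin{equation}
\Mup\ge\sqrt{pq}\,\min\{j,j'\}\,cc' .
\label{matched}
\end{equation}
Choose complete orthonormal bases of the two eigenspaces in $a$ with
$\ip{X_m}{Y_{m'}}=\mu_m\delta_{mm'}$, where the $\mu_m$ are the singular values
of $P_pQ_q$ in decreasing order. Choose primed bases in $b$ likewise. The
multiplicities in $a$ and $b$ agree, so one can put
\[
\ket{\psi_p}=\sqrt p\sum_m\ket{X_m}\ket{X'_m},\qquad
\ket{\phi_q}=\sqrt q\sum_m\ket{Y_m}\ket{Y'_m}.
\]
Let $\ket{\psi'}$ and $\ket{\phi'}$ be any choices of the Schmidt terms for the
remaining eigenvalues. The four pairs $\ket{\psi_p}\pm\ket{\psi'}$,
$\ket{\phi_q}\pm\ket{\phi'}$ all have the required local data. Their inner
products average to $\ip{\psi_p}{\phi_q}=\sqrt{pq}\sum_m\mu_m\mu'_m$, so one of
them has at least this modulus. This proves Eq \ref{matched}.

\emph{Lower bound.} Assume $\Ll>0$, since otherwise there is nothing to prove.
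Fix $N$, and let $\Omega$ be the set of pairs
$\omega=(p,q,j,c\,;p',q',j',c')$ of basic links of $R^{\otimes N}$, one in $a$
and one in $b$. Their eigenvalues need not match.

The group $\Gamma_\rho\times\Gamma_\sigma$ is finitely generated, abelian and
torsion free, so it can be identified with $\mathbb Z^\kappa$ for some $\kappa$.
Let $\zeta\in\mathbb Z^\kappa$ represent $(p/p',q/q')$. Pairs of weights
correspond to arbitrary vectors $\lambda\in\mathbb R^\kappa$, with
$\ln[f(p/p')g(q/q')]=\lambda\cdot\zeta$. Put
$\beta=\ln[(pqp'q')^{1/4}cc']$. Applying Eq \ref{normlinks} to both factors of
Eq \ref{ldef} for $N$ copies gives
\[
\max_{\omega\in\Omega}\big[\lambda\cdot\zeta+\theta\ln j+(1-\theta)\ln j'
+\beta\big]\ge N\ln\Ll-\ln|\Omega|
\]
for all $\lambda$ and $\theta$. By the minimax theorem one distribution $\pi$
obeys this bound on average for all $\lambda$ and $\theta$. Since $\lambda$ is
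unrestricted, this means
\begin{equation}
\E\,\zeta=0,\qquad
\min\{\E\ln j,\E\ln j'\}+\E\beta\ge N\ln\Ll-\ln|\Omega| .
\label{closedavg}
\end{equation}
The distributions with $\E\,\zeta=0$ form a polytope defined over the integers,
so its rational points are dense in it. At the cost of subtracting $1$ from the
right side of the inequality, I may take $\pi$ to be rational, with common
denominator $N'$.

Use each $\omega$ on $N'\pi_\omega$ blocks and multiply the links. This gives a
link in $a$ and a link in $b$ for $NN'$ copies. Their eigenvalues match exactly,
because $\E\,\zeta=0$. Equations \ref{matched} and \ref{closedavg} give
\[
\frac1{NN'}\ln\Mup(R^{\otimes NN'})\ge\ln\Ll-\frac{1+\ln|\Omega|}N .
\]
By Eq \ref{count} the last term vanishes as $N\to\infty$. This proves the
statement about $\Mup$.

\emph{Hidden information.} Suppose $\OH(R^{\otimes k_0})>0$. Take a pair of
states attaining $\Mup(R^{\otimes k})$, and tensor it with pairs attaining the
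largest and the smallest overlap for $k_0$ copies. Comparing the two results
gives
\[
\Mup(R^{\otimes k})\,\OH(R^{\otimes k_0})\le\OH(R^{\otimes(k+k_0)})
\le\Ll^{\,k+k_0}.
\]
Taking roots completes the proof of Theorem \ref{closed}.

\subsection{Mixed states and flags}
\label{appmixed}

For the first part of Theorem \ref{mixed}, take a basic link of the joint pair
$(\rho^{\otimes k},\sigma^{\otimes k})$ with parameters $u,v,c$. Add a flag with
$x=u$ and $y=v$. Lemma \ref{build}, applied to these two subsystems, gives
states with overlap at least $\sqrt{uv}\,c$. Now view the same states as having
$n+1$ subsystems, and apply Eq \ref{bound} with the exponents $1-S$ and $1-T$ on
the flag. The result is
\[
\sqrt{uv}\,c\le u^{(1-S)/2}v^{(1-T)/2}\,\K_{S,T}(R)^k ,
\]
that is, $u^{S/2}v^{T/2}c\le\K_{S,T}(R)^k$. Equation \ref{limit} gives
$\M_{S,T}(\rho,\sigma)\le\K_{S,T}(R)$. If there are no links the left side is
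zero.

For the second part one may assume that no pair is orthogonal. Take the links
of Lemma \ref{mix}, and add a flag with $x=\min_iu_i$ and $y=\min_iv_i$. Lemma
\ref{build} gives states with overlap at least $\sqrt{xy}\prod_ic_i$. Let
$\hat\rho$ and $\hat\sigma$ be their joint reduced states on the first $n$
subsystems. These have local data $R^{\otimes k}$. Equation \ref{bound} for two
subsystems, this joint one and the flag, gives
\[
\sqrt{xy}\prod_ic_i\le\M_{S,T}(\hat\rho,\hat\sigma)\,x^{(1-S)/2}y^{(1-T)/2}.
\]
So $\M_{S,T}(\hat\rho,\hat\sigma)$ is at least the left side of Eq
\ref{mixeq}, as required.

Finally consider Eq \ref{legendre}. The right side is at most the left by the
definition of $\K$. For the converse take a basic link of
$(\rho^{\otimes k},\sigma^{\otimes k})$ and put $x=u^{1/k}$, $y=v^{1/k}$.
Equation \ref{mlinks} gives $\M_{s',t'}(\rho,\sigma)\ge x^{s'/2}y^{t'/2}c^{1/k}$
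for all $s',t'$, so $\K(R_{x,y})\ge\sqrt{xy}\,c^{1/k}$. The supremum is
therefore at least $(u^{s/2}v^{t/2}c)^{1/k}$, and Eq \ref{limit} finishes the
proof.

\section{Summary of definitions and results}

\subsection{Any number of subsystems}

The local measures and the best bound made from them are (Eqs \ref{mst} and
\ref{kdef})
\[
\M_{s,t}=\|\rho^{s/2}\sigma^{t/2}\|_{2/(s+t)},\qquad
\K=\min_{\mathbf s,\mathbf t}\prod_i\M_{s_i,t_i}(\rho_i,\sigma_i),
\]
where $\mathbf s$ and $\mathbf t$ are probability vectors. The largest overlap
$\U$ obeys (Theorem \ref{main})
\[
\U(R)\le\K(R)=\lim_{k\to\infty}\U(R^{\otimes k})^{1/k}.
\]
The products in $\K$ are exactly the optimal multiplicative bounds (Theorem
\ref{complete}). Exponents with sums $S$ and $T$ give the corresponding bound
and rate for $\M_{S,T}$ of the joint states (Theorem \ref{mixed}).

\subsection{The closed world}

With $\Ll$ defined by Eq \ref{ldef} (Theorem \ref{closed} and Eq \ref{chain}),
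\[
\Mup(R)\le\sup_k\Mup(R^{\otimes k})^{1/k}=\Ll\le\K
\le\min\big\{F_a,\,F_b,\,\sqrt{\M_a\M_b}\big\}.
\]
The hidden information either vanishes for every $k$ or has
$\limsup_k\OH(R^{\otimes k})^{1/k}=\Ll$.

\end{document}
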